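\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\varPi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\td}{\mathbin{\vdots}}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Cv}{C_{\rm v}}
\newcommand{\cv}{c_{\rm v}}

\title{Elastoplastic porous rocks at large strains:\\ an elastic-strain gradient theory without smallness or viscous stress}
\author{Claude}
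\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Roub\'i\v cek--Stefanelli model of damageable porous rocks with inertia, water flow, and heat transfer, with the gradient of the total strain replaced by a gradient of the elastic strain. Existence for such a theory was left open by those authors. We construct global weak solutions with no Kelvin--Voigt viscosity, no gradient in the dissipation, no smallness of the elastic strain, and no upper growth condition on the stored energy. The deformation is uniformly orientation preserving, and the Darcy and Fourier laws hold in the actual configuration. Total energy is conserved. Possible anomalous dissipation enters the heat equation as a nonnegative measure, which also bounds the error in the plastic flow rule; for linear creep this error is zero. The proof rests on a fractional regularity estimate showing that plastic flow alone damps the short waves of the quasilinear momentum equation.
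\end{abstract}

\section{Introduction}
Mature tectonic faults accumulate slips that exceed their width by orders of magnitude. Meanwhile the surrounding rock cracks and heals, exchanges water through its pores, heats up, and radiates seismic waves. Roub\'i\v cek and Stefanelli \cite{RS} combined these effects in one large-strain model and proved the existence of weak solutions. Their theorem has the following restrictions.
\begin{itemize}
\item[$\circ$] The \emph{elastic strain is regarded as small}, so that the plastic strain can stand in for the deformation gradient $\nabla y$ in the Darcy and Fourier laws. Nothing prevents $\det\nabla y$ from vanishing.
\item[$\circ$] The stored energy is modified so as to have \emph{cubic growth}.
\item[$\circ$] The strain gradient is that of the \emph{total strain}, and it enters quadratically.
\item[$\circ$] The plastic strain is \emph{prescribed on a part of the boundary}.
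\end{itemize}
Two ways out are named in \cite[Sect.~5]{RS}. One is a nonlocal theory of higher order for the total strain, cf.\ \cite[Sect.~9.4.3]{KR}. The other is a gradient theory for the elastic strain. The latter is left open there and in the companion paper \cite{RS2}. The difficulty is that a local gradient term which keeps the determinant positive must grow faster than quadratically. The momentum equation then becomes quasilinear, and the energy gives no compactness of the velocity.

Later work overcomes this by adding viscosity. The closest result is due to Davoli, Roub\'i\v cek, and Stefanelli \cite{DRS}. They treat an isothermal model with an elastic-strain gradient and no stored plastic gradient. They need a Kelvin--Voigt stress, the second gradient of the plastic rate in the dissipation, and a quadratic dissipation potential. Kelvin--Voigt viscosity is also essential in the theories without plasticity \cite{MR,BKS,ABFS}, and the Eulerian theory \cite{RT} uses multipolar viscosity. Viscoplasticity without inertia is treated in \cite{MRS}.

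Compared with these works, our contribution is threefold.
\begin{itemize}
\item[(i)] We prove global existence for the elastic-strain gradient theory using only the dissipation mechanisms of \cite{RS}. To our knowledge, this is the first global existence theorem for large-strain dynamics with a quasilinear strain-gradient term and no viscous stress.
\item[(ii)] The four restrictions above are removed. The domain may be Lipschitz, the dimension is arbitrary, and the dissipation potentials may be nonsmooth.
\item[(iii)] The elastic and plastic strains gain a fraction of a derivative over the energy bound, up to the boundary.
\end{itemize}
There is a price, so that our theorem does not contain the one in \cite{RS}. We cannot exclude that some mechanical energy turns into heat at infinitely small scales. As in the Navier--Stokes--Fourier theory \cite{FN}, this heat is recorded by a nonnegative measure whose mass is fixed by the conservation of total energy. A nonlinear plastic flow rule is obtained only up to this measure. The underlying lack of a mechanical energy identity is present even with Kelvin--Voigt viscosity, and it leads to a relaxed heat equation in \cite{ABFS} as well.

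Section~\ref{s:model} describes the model and Section~\ref{s:main} states the result. Section~\ref{s:gal} solves a viscous regularization by the Galerkin method. Section~\ref{s:visc} proves the key estimate and removes the viscosity. Section~\ref{s:concl} lists what remains open.

\section{Thermodynamical modeling}\label{s:model}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$ and outer normal $\nu$. Put $I=[0,T]$, $Q=I\times\Omega$, and $\Sigma=I\times\Gamma$. The unknowns are the deformation $y$, the plastic strain $\PP$, the chemical potential $\mu$, the temperature $\theta$, and the triple $z=(\alpha,\phi,\zeta)$ of damage, porosity, and water content.

\subsection{Mechanical stored energy}
As in \cite{RS}, we write $\nabla y=F_{\rm el}\PP/\sigma(\phi)$, where $1/\sigma(\phi)>0$ is a stress-free isotropic stretch. We set
\[
G:=\nabla y\,\PP^{-1}=F_{\rm el}/\sigma(\phi),\qquad P:=\dot\PP\PP^{-1}.
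\]
Thus $G$ is the elastic strain up to this stretch, and it is exactly $F_{\rm el}$ if $\sigma\equiv1$. The stored energy is
\begin{align}
\Psi&=\int_\Omega W(G,z)+\varpi(\det\PP)+\frac{\kappa_0}p|\nabla G|^p+\frac{\kappa_1}q|\nabla\PP|^q\dd x+\Phi(z),\label{Psi}\\
\Phi(z)&=\int_\Omega\frac{\kappa_2}2|\nabla\alpha|^2+\frac{\kappa_3}2|\nabla\phi|^2+\frac{\kappa_4}2|\nabla\zeta|^2+\iota_{[0,1]}(\zeta)\dd x.\nonumber
\end{align}
Here $\iota_{[0,1]}$ is $0$ on $[0,1]$ and $+\infty$ elsewhere, and $\Phi$ is regarded as a convex functional on $L^2(\Omega;\R^3)$. The energy of \cite{RS} has $\frac12\kappa_0|\nabla^2y|^2$ in place of our $\kappa_0$-term. Its elastic density corresponds to $W(G,z)=\psi(\sigma(\phi)G,z)$. The hyperstresses and the driving stresses are
\begin{align*}
A&=\kappa_0|\nabla G|^{p-2}\nabla G,& S_{\rm el}&=\partial_GW(G,z)-\dv A,\\
B&=\kappa_1|\nabla\PP|^{q-2}\nabla\PP,& S_{\rm pl}&=\varpi'(\det\PP)\Cof\PP-\dv B.
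\end{align*}

\subsection{Thermodynamical system}
Given dissipation potentials $\fR$ and $\fD$, and with $e_3=(0,0,1)$, the system reads
\begin{subequations}\label{sys}
\begin{align}
&\varrho\ddot y=\dv(S_{\rm el}\PP^{-\top})+g(y),\label{mom}\\
&\xi=G^\top S_{\rm el}-S_{\rm pl}\PP^\top,\qquad \xi\in\partial_P\fR(z,\theta;P),\label{flow}\\
&\mu e_3-\eta-\partial_zW(G,z)\in\partial\Phi(z),\qquad\eta\in\partial_{\dot z}\fD(z,\theta;\dot z),\label{zeq}\\
&\dot\zeta=\dv(\mathscr M\nabla\mu),\label{darcy}\\
&\cv(\theta)\dot\theta=\dv(\mathscr K\nabla\theta)+r,\qquad r:=\xi:P+\eta\cdot\dot z+\mathscr M\nabla\mu\cdot\nabla\mu.\label{heat}
\end{align}
\end{subequations}
The Cahn--Hilliard viscosity $\frac12\tau_{\rm rel}\dot\zeta^2$ of \cite{RS} is included in $\fD$. The transport tensors are the exact pull-backs by $F=\nabla y$:
\begin{equation}\label{pull}
\mathscr M=(\det F)F^{-1}\mathbb M(z)F^{-\top},\qquad\mathscr K=(\det F)F^{-1}\mathbb K(z,\theta)F^{-\top}.
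\end{equation}
On $\Gamma$ the traction is $N(y_\flat-y)$, and
\[
\mathscr M\nabla\mu\cdot\nu=M(\mu_\flat-\mu),\qquad\mathscr K\nabla\theta\cdot\nu=K(\theta_\flat-\theta).
\]
All other boundary conditions are the natural ones, including that for $\PP$. At $t=0$ we prescribe $(y,\dot y,\PP,z,\theta)=(y_0,v_0,\PP_0,z_0,\theta_0)$.

Let $\Cv(\theta)=\int_0^\theta\cv$. The mechanical energy and the work supplied to the body are
\begin{align*}
\mathscr E(t)&=\int_\Omega\frac\varrho2|\dot y|^2\dd x+\Psi+\int_\Gamma\frac N2|y-y_\flat|^2\dd S,\\
\mathscr W(t)&=\int_0^t\Big(\int_\Omega g(y)\cdot\dot y\dd x+\int_\Gamma N(y_\flat-y)\cdot\dot y_\flat+M(\mu_\flat-\mu)\mu\dd S\Big)\dd t.
\end{align*}
Smooth solutions satisfy the mechanical balance
\begin{equation}\label{mech}
\mathscr E(t)+\int_0^t\!\!\int_\Omega r\dd x\dd t=\mathscr E(0)+\mathscr W(t).
\end{equation}
Adding the integral of \eqref{heat} gives the total balance
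\begin{equation}\label{total}
\mathscr E(t)+\int_\Omega\Cv(\theta(t))\dd x=\mathscr E(0)+\int_\Omega\Cv(\theta_0)\dd x+\mathscr W(t)+\int_0^t\!\!\int_\Gamma K(\theta_\flat-\theta)\dd S\dd t.
\end{equation}

\begin{remark}[\textsl{Where the damping comes from}]
The following computation serves only as motivation. A linear one-dimensional analogue of \eqref{mom}--\eqref{flow} is
\[
u_x=e+\pi,\qquad\ddot u=-e_{xxx},\qquad\dot\pi=\pi_{xx}-e_{xx}.
\]
It has modes $\exp({\rm i}kx+\lambda k^2t)$ with $\lambda^3+2\lambda^2+\lambda+1=0$, and all three roots have negative real part. Short waves are therefore damped although no viscous stress is present, in the spirit of \cite{SK}. The effect is lost if the total strain gradient replaces the elastic one.
\end{remark}

\section{Existence of weak solutions}\label{s:main}
We omit target spaces, write $W^{j,m}$ for $W^{j,m}(\Omega)$, and let $m'=m/(m-1)$. For some $a>0$ we assume the following.
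\begin{itemize}
\item[(A1)] $p\ge q>d$. The constants $\varrho,\kappa_0,\dots,\kappa_4,M$ are positive, and $N,K\ge0$.
\item[(A2)] $W\in C^1({\rm GL}^+(d)\times\R^3)$ and $\varpi\in C^1(0,\infty)$. The function $W$ and its first derivatives are bounded on $\mathcal K\times\R^3$ for each compact $\mathcal K\subset{\rm GL}^+(d)$. For some $k\ge qd/(q-d)$,
\[
W(G,z)\ge a(\det G)^{-k}-1/a,\qquad\varpi(J)\ge aJ^{-k}-1/a.
\]
\item[(A3)] $\fR$ and $\fD$ are continuous, convex in the rate, and zero at zero rate, with
\[
a|P|^2\le\fR(z,\theta;P)\le(1+|P|^2)/a,\qquad a|\dot z|^2\le\fD(z,\theta;\dot z)\le(1+|\dot z|^2)/a.
\]
\item[(A4)] $\mathbb M$ and $\mathbb K$ are continuous and symmetric with eigenvalues in $[a,1/a]$. The function $\cv$ is continuous with values in $[a,1/a]$.
\item[(A5)] $g$ is continuous and bounded, $y_\flat\in W^{1,1}(I;L^2(\Gamma))$, $\mu_\flat\in L^2(\Sigma)$, and $0\le\theta_\flat\in L^1(\Sigma)$.
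\item[(A6)] $y_0\in W^{2,q}$, $\PP_0\in W^{1,q}$, and $G_0:=\nabla y_0\PP_0^{-1}\in W^{1,p}$, with $\det\PP_0>0$ and $\det G_0>0$ on $\bar\Omega$. Moreover $v_0\in L^2$, $z_0\in H^1$, $0\le\zeta_0\le1$, and $0\le\theta_0\in L^1$.
\end{itemize}
Apart from the determinant barrier, (A2) imposes no growth condition in $G$. It covers the energy of \cite{RS} with $C^1$ coefficients and $\sigma$ bounded above and away from zero. It also covers the unmodified quartic version of that energy whenever this is bounded below. One only has to cut off $z$ outside its physical range and add the barrier $\max(0,1/\det F_{\rm el}-2)^k$, which vanishes for $\det F_{\rm el}\ge1/2$.

Below, $\fR^*$ and $\fD^*$ denote the convex conjugates with respect to the rate.

\begin{definition}[Weak formulation]\label{def}
A \emph{weak solution} consists of functions
\begin{align*}
&y\in L^\infty(I;W^{2,q})\cap W^{1,\infty}(I;L^2)\cap H^2(I;(W^{2,q})^*),\qquad G=\nabla y\,\PP^{-1}\in L^\infty(I;W^{1,p}),\\
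&\PP\in L^\infty(I;W^{1,q})\cap H^1(I;L^2),\qquad\inf\nolimits_Q\det G>0,\qquad\inf\nolimits_Q\det\PP>0,\\
&z\in L^\infty(I;H^1)\cap H^1(I;L^2),\qquad\mu\in L^2(I;H^1),\qquad\xi,\eta\in L^2(Q),\\
&0\le\theta\in L^\infty(I;L^1)\cap L^1(I;W^{1,1}),
\end{align*}
and a finite measure $\fd\ge0$ on $\bar Q$, such that the following hold.
\begin{itemize}
\item[(i)] For a.e.\ $t$ and all $\tilde y\in W^{2,q}$, $\tilde G\in W^{1,p}$, with $\tilde\PP:=G^{-1}(\nabla\tilde y-\tilde G\PP)$,
\begin{multline}\label{vp}
\langle\varrho\ddot y,\tilde y\rangle+\int_\Omega A\td\nabla\tilde G+B\td\nabla\tilde\PP+\partial_GW:\tilde G+\big(\varpi'(\det\PP)\Cof\PP+\xi\PP^{-\top}\big):\tilde\PP\dd x\\
=\int_\Omega g(y)\cdot\tilde y\dd x+\int_\Gamma N(y_\flat-y)\cdot\tilde y\dd S.
\end{multline}
\item[(ii)] The inclusions \eqref{zeq} hold a.e. For a.e.\ $t$ and all $\tilde\mu\in H^1$,
\begin{equation}\label{wdarcy}
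\int_\Omega\dot\zeta\tilde\mu+\mathscr M\nabla\mu\cdot\nabla\tilde\mu\dd x=\int_\Gamma M(\mu_\flat-\mu)\tilde\mu\dd S.
\end{equation}
\item[(iii)] For all $\tilde\theta\in C^1(\bar Q)$ with $\tilde\theta(T)=0$,
\begin{multline}\label{wheat}
\int_Q\mathscr K\nabla\theta\cdot\nabla\tilde\theta-\Cv(\theta)\dot{\tilde\theta}-r\tilde\theta\dd x\dd t+\int_\Sigma K(\theta-\theta_\flat)\tilde\theta\dd S\dd t\\
=\int_{\bar Q}\tilde\theta\dd\fd+\int_\Omega\Cv(\theta_0)\tilde\theta(0)\dd x.
\end{multline}
\item[(iv)] As measures,
\begin{equation}\label{gap}
0\le\big(\fR(z,\theta;P)+\fR^*(z,\theta;\xi)-\xi:P\big)\dd x\dd t\le\fd.
\end{equation}
\item[(v)] The total energy balance \eqref{total} holds for a.e.\ $t$, and $y,\dot y,\PP,z$ attain their initial values.
\end{itemize}
\end{definition}

Relation \eqref{vp} is the principle of virtual power. Taking $\tilde y=0$ gives the first equation in \eqref{flow}, and shows that $S_{\rm el}$ extends to a continuous functional on $W^{1,q}$. Taking $\tilde G=0$ then gives \eqref{mom}. The middle term of \eqref{gap} vanishes exactly when $\xi\in\partial_P\fR(z,\theta;P)$. Hence, if $\fd=0$, the whole system \eqref{sys} holds in the usual weak sense.

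\begin{theorem}[Existence of weak solutions]\label{thm}
Under {\rm(A1)--(A6)} there is a weak solution with the following additional properties.
\begin{itemize}
\item[\rm(a)] $\nabla y$, $G$, $\PP$, and their inverses are H\"older continuous on $\bar Q$, and $\min_{\bar Q}\det\nabla y>0$.
\item[\rm(b)] $\Delta\alpha,\Delta\phi\in L^2(Q)$ and, for some $s_*=s_*(d,p,q)>0$,
\[
G\in L^p(I;W^{1+s_*,p}),\qquad\PP\in L^q(I;W^{1+s_*,q}).
\]
\item[\rm(c)] If $\fR(z,\theta;\cdot)$ is a quadratic form (linear creep), then $\xi=\partial_P\fR(z,\theta;P)$ a.e.\ in $Q$.
\end{itemize}
Moreover, every weak solution with $\dot G\in L^2(I;W^{1,p})$ and $\dot\PP\in L^2(I;W^{1,q})$ has $\fd=0$ on $[0,T)\times\bar\Omega$.
\end{theorem}

The proof occupies the next two sections. For $\eps\in(0,1]$, an \emph{$\eps$-solution} is defined as in Definition~\ref{def}, with $\dot y\in L^2(I;H^1)$ and with $\int_\Omega\eps\nabla\dot y:\nabla\tilde y\dd x$ added to the left-hand side of \eqref{vp}. The heat produced by this term is part of $\fd$.

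\section{Convergence of Galerkin approximations}\label{s:gal}
We use $(y,G)$ as the primary variables and put $\PP=G^{-1}\nabla y$. Let $V_n$ be the space of polynomials of degree at most $n$. Choose initial data in $V_n$ that converge to $(y_0,v_0,G_0,z_0)$ in $W^{2,q}\times L^2\times W^{1,p}\times H^1$ and whose $\zeta$-component takes values in $[0,1]$. This is possible because polynomials are dense in $C^2(\bar\Omega)$. We only consider $n$ so large that the initial determinants are uniformly positive.

Let $\Phi_n$ be $\Phi$ with $\iota_{[0,1]}(\zeta)$ replaced by $n\,{\rm dist}^2(\zeta,[0,1])$. Put
\[
\fR_n(z,\theta;P)=\min_{\hat P}\Big(\fR(z,\theta;\hat P)+\frac n2|P-\hat P|^2\Big)+\frac1{2n}|P|^2,
\]
and define $\fD_n$ in the same way. These potentials are $C^1$ and strongly convex in the rate. If $\xi=\partial_P\fR_n(P)$, then $\hat\xi=\xi-P/n$ and $\hat P=P-\hat\xi/n$ satisfy
\begin{equation}\label{yos}
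\hat\xi\in\partial_P\fR(\hat P),\qquad\xi:P\ge\hat\xi:\hat P=\fR(\hat P)+\fR^*(\hat\xi).
\end{equation}
Also $\xi:P\ge c|P|^2$ and $|\xi|\le C(1+|P|)$ uniformly in $n$. The same holds for $\fD_n$.

We look for $y,G,z,\mu$ with components in $V_n$. They are to solve the viscous version of \eqref{vp}, equation \eqref{wdarcy}, and
\[
\int_\Omega(\mu e_3-\eta-\partial_zW)\cdot\tilde z\dd x=\langle\Phi_n'(z),\tilde z\rangle
\]
for all test functions in $V_n$. Here $\xi=\partial_P\fR_n(z,\bar\theta;P)$ and $\eta=\partial_{\dot z}\fD_n(z,\bar\theta;\dot z)$. The temperature is delayed: $\bar\theta(t)=\theta(t-1/n)$, with $\theta=\theta_0$ for $t<0$. The heat equation is not discretized. In terms of $\vartheta=\Cv(\theta)$ it is
\begin{equation}\label{gheat}
\dot\vartheta-\dv\Big(\frac{\mathscr K(\nabla y,z,\bar\theta)}{\cv(\bar\theta)}\nabla\vartheta\Big)=r+\eps|\nabla\dot y|^2,
\end{equation}
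with boundary flux $K(\min(\theta_\flat,n)-\Cv^{-1}(\vartheta))$ and initial value $\Cv(\min(\theta_0,n))$. We extend $\Cv$ as an odd function.

From now on, $C$ denotes constants that depend on the data but not on $\eps$ or $n$.

\begin{proposition}[Discrete solution and a priori estimates]\label{p:est}
The approximate problem has a solution on $I$ with $\theta\ge0$, and
\begin{subequations}\label{est}
\begin{align}
&\|y\|_{L^\infty(I;W^{2,q})}+\|\dot y\|_{L^\infty(I;L^2)}+\sqrt\eps\,\|\nabla\dot y\|_{L^2(Q)}\le C,\\
&\|G\|_{L^\infty(I;W^{1,p})}+\|\PP\|_{L^\infty(I;W^{1,q})}+\|\dot\PP\|_{L^2(Q)}\le C,\qquad\det G,\ \det\PP\ge1/C,\\
&\|z\|_{L^\infty(I;H^1)\cap H^1(I;L^2)}+\|\mu\|_{L^2(I;H^1)}+\|\xi\|_{L^2(Q)}+\|\eta\|_{L^2(Q)}\le C,\\
&\|\theta\|_{L^\infty(I;L^1)}\le C,\qquad\|\nabla\theta\|_{L^\varsigma(Q)}\le C_\varsigma\quad\text{for }1\le\varsigma<\tfrac{d+2}{d+1}.
\end{align}
\end{subequations}
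The heat source has total mass at most $C$, and $\Phi_n(z(t))\le C$ for all $t$.
\end{proposition}

\begin{proof}
We proceed on consecutive intervals of length $1/n$, on which $\bar\theta$ is known. Note that $P=G^{-1}(\nabla\dot y\,\PP^{-1}-\dot G)$. Hence \eqref{vp} with $\tilde y=0$ is a strongly monotone equation for $\dot G$, and \eqref{vp} with $\tilde G=0$ then gives $\ddot y$. The equations for $(\dot z,\mu)$ are strongly monotone too, since their coupling is skew-symmetric and $M>0$. We obtain a Carath\'eodory system of ordinary differential equations for $(y,\dot y,G,z)$ on the open set where both determinants are positive on $\bar\Omega$. It has a local solution.

Test by $(\dot y,\dot G,\dot z,\mu)$, which gives $\tilde\PP=\dot\PP$. This yields \eqref{mech} with $\Phi_n$ in place of $\Phi$ and with $r+\eps|\nabla\dot y|^2$ in place of $r$. We have $(\mu_\flat-\mu)\mu\le\frac12(\mu_\flat^2-\mu^2)$. So Gronwall's lemma bounds each term of the energy, the dissipation, and $\|\mu\|_{L^2(\Sigma)}$. In particular $P,\xi,\dot z,\eta$ are bounded in $L^2$.

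Since $q>d$, the oscillation of $\PP(t)$ over $\Omega$ is bounded. From $|\partial_t\log(1+|\PP|)|\le|P|$ we get $\int_\Omega\log(1+|\PP(t)|)\dd x\le C$. Together these bound $\PP(t)$ in $W^{1,q}$, without any boundary condition.

Next we use the argument of Healey and Kr\"omer \cite{HK}. Let $J_0$ be the minimum of $\det\PP(t)$, attained at $x_0$. Then
\[
C\ge\int_\Omega(\det\PP)^{-k}\dd x\ge\int_\Omega\big(J_0+C|x-x_0|^{1-d/q}\big)^{-k}\dd x.
\]
By the cone property and $k(1-d/q)\ge d$, the right-hand side diverges as $J_0\to0$, uniformly in $x_0$. Thus $J_0\ge1/C$.

Similarly, $G(t)$ differs from its mean $\bar G(t)$ by a bounded function. Fix $0\le\varphi\in C_c^\infty(\Omega)$ with unit integral and with support so small that $\int_\Omega\varphi\PP\dd x$ is uniformly invertible. This is possible because $\PP$ is uniformly H\"older continuous and uniformly invertible. Then
\[
\bar G\int_\Omega\varphi\PP\dd x=-\int_\Omega y\otimes\nabla\varphi\dd x+O(1)
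\]
is bounded, and so is $G$. The previous argument gives $\det G\ge1/C$. Now $\nabla y=G\PP$ is bounded in $W^{1,q}$, and $\mathscr M,\mathscr K$ are bounded and uniformly positive definite. This proves (\ref{est}a--c), and the local solution extends to the whole interval.

The source in \eqref{gheat} is nonnegative and lies in $L^1(I;L^\infty)$. So this monotone parabolic problem has a solution $\vartheta\ge0$ in $L^2(I;H^1)\cap C(I;L^2)$. Testing by $1$ and by $1-(1+\vartheta)^{-\epsilon}$ bounds $\vartheta$ in $L^\infty(I;L^1)$ and bounds $\int_Q|\nabla\vartheta|^2(1+\vartheta)^{-1-\epsilon}$ for every $\epsilon>0$. These two bounds imply (\ref{est}d) by the Boccardo--Gallou\"et interpolation \cite{BG}; see also \cite[Sect.~9.4]{R}.
\end{proof}

We record two consequences of \eqref{est}. First, by the Gagliardo--Nirenberg inequality there is $\delta=\delta(d,q)\in(0,1-d/q]$ such that
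\begin{equation}\label{hold}
y,\ \nabla y,\ G^{\pm1},\ \PP^{\pm1}\quad\text{are bounded in }C^{0,\delta}(\bar Q).
\end{equation}
Second, the viscous version of \eqref{vp} takes the form
\begin{equation}\label{short}
\langle\varrho\ddot y,\tilde y\rangle+\int_\Omega A\td\nabla\tilde G+B\td\nabla\tilde\PP\dd x=\langle f,\tilde y\rangle+\int_\Omega f_0:\tilde G\dd x,
\end{equation}
where $\|f\|_{L^2(I;(H^1)^*)}+\|f_0\|_{L^2(Q)}\le C$. We shall often use the product estimate
\begin{equation}\label{alg}
\|uv\|_{W^{1,q}}\le C\big(\|u\|_{L^\infty}\|v\|_{W^{1,q}}+\|u\|_{W^{1,q}}\|v\|_{L^\infty}\big).
\end{equation}

\begin{proposition}[Convergence for $n\to\infty$]\label{p:conv}
For each $\eps\in(0,1]$ there is an $\eps$-solution that satisfies \eqref{est}, $\fd(\bar Q)\le C$, and property {\rm(c)} of Theorem~{\rm\ref{thm}}.
\end{proposition}

\begin{proof}
We index the Galerkin solutions by $n$ and do not relabel subsequences.

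\emph{Step 1: Compactness.} All fields converge weakly* in the topologies of \eqref{est}, and those in \eqref{hold} converge uniformly. Also $z_n\to z$ in $C(I;L^2)$ and $P_n\rightharpoonup P$ in $L^2(Q)$. Fix $\varsigma>1$ as in (\ref{est}d). Since $W^{1,\varsigma'}\subset C(\bar\Omega)$, the heat equation bounds $\vartheta_n$ in ${\rm BV}(I;(W^{1,\varsigma'})^*)$. By the Aubin--Lions--Simon theorem \cite[Thm.~5]{Si}, $\theta_n\to\theta$ in $L^1(Q)$. The same then holds for $\bar\theta_n$. The gradient bound gives $\theta_n\to\theta$ in $L^1(\Sigma)$ as well. We may assume that $z_n,\theta_n,\bar\theta_n$ converge a.e.

\emph{Step 2: Strong convergence of gradients and velocities.} Choose $V_n$-valued functions $y^n\to y$ in $L^q(I;W^{2,q})\cap H^1(I;L^2)$ and $G^n\to G$ in $L^p(I;W^{1,p})$. Test \eqref{short} by $(y_n-y^n,G_n-G^n)$. Then
\[
\tilde\PP=\PP_n-\PP+(G_n^{-1}G-\mathbb I)(\PP_n-\PP)+G_n^{-1}\big((G^n-G)\PP_n-\nabla(y^n-y)\big).
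\]
By \eqref{alg}, the last two terms tend to zero in $L^q(I;W^{1,q})$. Integrating the inertial term by parts, we get
\begin{equation}\label{equi}
\int_QA_n\td\nabla(G_n-G)+B_n\td\nabla(\PP_n-\PP)\dd x\dd t=\int_Q\varrho\dot y_n\cdot(\dot y_n-\dot y)\dd x\dd t+o(1).
\end{equation}
For fixed $\eps$, the velocities $\dot y_n$ are bounded in $L^2(I;H^1)$. By \eqref{short}, their $L^2$-projections onto any fixed $V_j$ are bounded in $H^1(I;V_j)$. Hence $\dot y_n\to\dot y$ in $L^2(Q)$. By \eqref{equi} and uniform monotonicity, $\nabla G_n\to\nabla G$ in $L^p(Q)$ and $\nabla\PP_n\to\nabla\PP$ in $L^q(Q)$.

\emph{Step 3: Virtual power.} Now $A_n\to A$ in $L^{p'}(Q)$ and $B_n\to B$ in $L^{q'}(Q)$. For fixed polynomials $(\tilde y,\tilde G)$, the corresponding $\tilde\PP_n$ converge uniformly and in $L^q(I;W^{1,q})$. Multiply the equation by a smooth function of $t$ that vanishes at $T$, integrate by parts, and pass to the limit. By density we obtain (i), together with $\ddot y\in L^2(I;(W^{2,q})^*)$ and $\dot y(0)=v_0$.

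\emph{Step 4: Damage, porosity, and water.} Equation \eqref{wdarcy} passes to the limit directly, and the bound on $\Phi_n$ gives $0\le\zeta\le1$. Put $\mathsf p_n=\mu_ne_3-\eta_n-\partial_zW(G_n,z_n)$. The last term converges strongly in $L^2(Q)$, and we denote the weak limit of $\mathsf p_n$ by $\mathsf p$. For each polynomial $\tilde z$ with $0\le\tilde\zeta\le1$ and for large $n$,
\[
\Phi_n(z_n)+\int_\Omega\mathsf p_n\cdot(\tilde z-z_n)\dd x\le\Phi(\tilde z).
\]
Lower semicontinuity and density give $\mathsf p\in\partial\Phi(z)$ for a.e.\ $t$. Since $\mathsf p,\dot z\in L^2(Q)$, the chain rule \cite[Lemme~3.3]{Br} shows that $\Phi(z)$ is absolutely continuous with derivative $\int_\Omega\mathsf p\cdot\dot z\dd x$. Combining this with \eqref{wdarcy} for $\tilde\mu=\mu$, we find for all $t$
\begin{multline}\label{sub}
\Phi(z(t))+\int_0^t\!\!\int_\Omega\eta\cdot\dot z+\mathscr M\nabla\mu\cdot\nabla\mu\dd x\dd t+\int_0^t\!\!\int_\Gamma M\mu^2\dd S\dd t\\
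=\Phi(z_0)+\int_0^t\!\!\int_\Gamma M\mu_\flat\mu\dd S\dd t-\int_0^t\!\!\int_\Omega\partial_zW\cdot\dot z\dd x\dd t.
\end{multline}
The approximations satisfy the same identity with $\Phi_n$, and its right-hand side converges.

We now use Ioffe's theorem \cite{Io}. It says that the integral of a nonnegative lower semicontinuous integrand, convex in its last argument, is lower semicontinuous when that argument converges weakly in $L^1$ and the others converge a.e. With \eqref{yos} it gives, for every bounded measurable $\varphi\ge0$,
\begin{equation}\label{ioffe}
\liminf_{n\to\infty}\int_Q\varphi\,\eta_n\cdot\dot z_n\ge\int_Q\varphi\big(\fD(z,\theta;\dot z)+\fD^*(z,\theta;\eta)\big)\ge\int_Q\varphi\,\eta\cdot\dot z.
\end{equation}
The other terms on the left of \eqref{sub} are lower semicontinuous as well. Since their sum converges, each term converges. In particular, equality holds in \eqref{ioffe} for $\varphi=1$, which means $\eta\in\partial_{\dot z}\fD(z,\theta;\dot z)$. This proves (ii). We also obtain $\mu_n\to\mu$ in $L^2(\Sigma)$ and $\Phi_n(z_n(t))\to\Phi(z(t))$ for all $t$.

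\emph{Step 5: Heat and energy.} The heat sources converge weakly* to a measure $\mathfrak h$ on $\bar Q$. By \eqref{yos}, \eqref{ioffe}, and Ioffe's theorem,
\[
\mathfrak h\ge\big(\fR(z,\theta;P)+\fR^*(z,\theta;\xi)+\eta\cdot\dot z+\mathscr M\nabla\mu\cdot\nabla\mu\big)\dd x\dd t.
\]
So $\fd:=\mathfrak h-r\dd x\dd t$ satisfies \eqref{gap} and $\fd(\bar Q)\le C$. The heat equation passes to the limit by Step 1, which gives (iii).

The approximations satisfy \eqref{total} with $\Phi_n$ and the approximate data. By Steps 1, 2, and 4, every term converges for a.e.\ $t$ along a subsequence. This gives (v). Finally, if $\fR$ is quadratic, the relation $\hat\xi_n=\partial_P\fR(z_n,\bar\theta_n;\hat P_n)$ is linear with bounded, a.e.\ convergent coefficients. It therefore passes to the weak limit.
\end{proof}

\section{Convergence of viscous approximations}\label{s:visc}
Fix an $\eps$-solution from Proposition~\ref{p:conv}. We shall prove a regularity estimate that is uniform in $\eps$. It uses only \eqref{est}, \eqref{short}, and $\nabla y=G\PP$. In particular, it does not use the relation between $\xi$ and $P$.

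We need a mollifier that samples only points of $\Omega$, cf.\ \cite{EG}. Gluing the inward directions of the Lipschitz charts by a partition of unity gives $\mathsf n\in C_c^\infty(\R^d;\R^d)$ and $\ell_0\in(0,1/2)$ such that
\[
x+\ell(\mathsf n(x)+x')\in\Omega\qquad\text{for all }x\in\Omega,\ |x'|\le1,\ 0<\ell\le\ell_0.
\]
For a smooth probability density $\rho$ supported in the unit ball, put
\[
u_\ell(x)=T_\ell u(x)=\int u\big(x+\ell(\mathsf n(x)+x')\big)\rho(x')\dd x'.
\]
For small $\ell_0$, the maps $x\mapsto x+\ell(\mathsf n(x)+x')$ are diffeomorphisms with gradient $\mathbb I+O(\ell)$. Jensen's inequality and a change of variables give, for $1\le m<\infty$,
\begin{equation}\label{T}
\begin{aligned}
&\|u_\ell\|_{L^m}^m\le(1+C\ell)\|u\|_{L^m}^m,&&\nabla u_\ell=(T_\ell\nabla u)(\mathbb I+\ell\nabla\mathsf n),\\
&\|u-u_\ell\|_{L^m}\le C\ell\|\nabla u\|_{L^m},&&\|u-u_\ell\|_{L^\infty}\le C\ell^\delta\|u\|_{C^{0,\delta}},\\
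&\|\nabla u_\ell\|_{L^m}\le C\ell^{-1}\|u\|_{L^m},&&\|u_\ell\|_{L^\infty}\le C\ell^{-d/m}\|u\|_{L^m}.
\end{aligned}
\end{equation}
The quantity to be estimated is
\[
X(\ell)=\int_Q|\nabla G-\nabla G_\ell|^p+\big(|\nabla\PP|+|\nabla\PP_\ell|\big)^{q-2}|\nabla\PP-\nabla\PP_\ell|^2\dd x\dd t.
\]
Note that $X\le C$. Put $B^\ell=\kappa_1|\nabla\PP_\ell|^{q-2}\nabla\PP_\ell$. Since $q>2$, H\"older's inequality gives
\begin{equation}\label{Bdiff}
\|\nabla\PP-\nabla\PP_\ell\|_{L^q(Q)}\le X(\ell)^{1/q},\qquad\|B-B^\ell\|_{L^{q'}(Q)}\le CX(\ell)^{1/2}.
\end{equation}

The first lemma reduces the problem to the inertial term. Combining inward shifts with convexity is an idea of Savar\'e \cite{Sa} for elliptic problems.

\begin{lemma}[Reduction to the inertial term]\label{l:one}
For $w=y-y_\ell$ we have
\begin{gather}
X(\ell)\le C\Big|\int_I\langle\varrho\ddot y,w\rangle\dd t\Big|+C\ell^\delta,\label{one}\\
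\|w\|_{L^\infty(I;W^{1,q})}\le C\ell,\qquad\|w\|_{L^q(I;W^{2,q})}\le C\big(X(\ell)^{1/p}+\ell^\delta\big).\label{west}
\end{gather}
\end{lemma}

\begin{proof}
We first show that $E_\ell:=\nabla y_\ell-G_\ell\PP_\ell$ is $O(\ell^\delta)$ in $L^\infty(I;W^{1,q})$. By \eqref{T}, $\nabla y_\ell-T_\ell(G\PP)$ is $O(\ell)$ in this space. The function $T_\ell(G\PP)-G_\ell\PP_\ell$ is uniformly $O(\ell^\delta)$. Up to $O(\ell)$ in $L^q$, its $i$-th derivative is
\[
\big[T_\ell(\partial_iG\,\PP)-(T_\ell\partial_iG)\PP_\ell\big]+\big[T_\ell(G\,\partial_i\PP)-G_\ell T_\ell\partial_i\PP\big].
\]
By \eqref{hold}, this is pointwise at most $C\ell^\delta T_\ell(|\nabla G|+|\nabla\PP|)$. The claim follows.

The first bound in \eqref{west} follows from \eqref{T}. The second follows from
\[
\nabla w=(G-G_\ell)\PP+G_\ell(\PP-\PP_\ell)-E_\ell,
\]
together with \eqref{Bdiff}, $p\ge q$, and $X\le C$.

Now test \eqref{short} by $\tilde y=w$ and $\tilde G=G-G_\ell$. Then
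\[
\tilde\PP=\PP-\PP_\ell+G^{-1}(G_\ell-G)(\PP-\PP_\ell)-G^{-1}E_\ell.
\]
By \eqref{alg}, the last two terms are $O(\ell^\delta)$ in $L^\infty(I;W^{1,q})$. The terms with $f$ and $f_0$ contribute $O(\ell)$. Hence
\[
\int_QA\td\nabla(G-G_\ell)+B\td\nabla(\PP-\PP_\ell)\dd x\dd t\le\Big|\int_I\langle\varrho\ddot y,w\rangle\dd t\Big|+C\ell^\delta.
\]
For $m\ge2$ one has the elementary inequality
\[
|u|^{m-2}u\cdot(u-v)\ge\tfrac1m|u|^m-\tfrac1m|v|^m+c_m(|u|+|v|)^{m-2}|u-v|^2.
\]
By the first line of \eqref{T}, mollification increases $\int_Q|\nabla G|^p$ and $\int_Q|\nabla\PP|^q$ by at most $C\ell$. This gives \eqref{one}.
\end{proof}

The next lemma is the core of the proof. Up to lower-order terms, the acceleration is a double divergence of $G^{-\top}B$. Because $\dot\PP\in L^2(Q)$, this tensor varies slowly in time, except for its part below a much finer scale $\ell_2$. But a slowly varying acceleration of short wavelength must be small, because the velocity is bounded in $L^2$. Set
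\[
\ell_1=\ell^{1-1/(4p)},\qquad\ell_2=\ell^{2-1/p},\qquad s_0=\min\Big\{\frac\delta2,\frac1{4pq}\Big\}.
\]
Then $\ell_2\le\ell\le\ell_1$ and $\ell/\ell_1=\ell_1/\sqrt{\ell_2}=\ell^{1/(4p)}$.

\begin{lemma}[Short waves of the acceleration]\label{l:two}
Let $\omega=X(\ell_2)^{1/2}+\ell^{s_0}$. For every $w\in L^q(I;W^{2,q})$,
\begin{equation}\label{two}
\Big|\int_I\langle\varrho\ddot y,w\rangle\dd t\Big|\le C\omega|\log\ell|\,\|w\|_{L^q(I;W^{2,q})}+\frac C{\ell_1}\|w\|_{L^q(I;W^{1,q})}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Representation.} Take $\tilde G=0$ in \eqref{short} and let $G^{-\top}$ act on the first index of $B$. We get
\begin{equation}\label{acc}
\langle\varrho\ddot y,\tilde y\rangle=-\int_\Omega(G^{-\top}B)\td\nabla^2\tilde y\dd x+\langle f_1,\tilde y\rangle.
\end{equation}
Here $|\langle f_1(t),\tilde y\rangle|\le c(t)\|\tilde y\|_{W^{1,\infty}}$ with $\|c\|_{L^2(I)}\le C$, because $|B||\nabla G^{-1}|$ is bounded in $L^\infty(I;L^1)$. In particular, $\ddot y$ is bounded in $L^2(I;(W^{2,q})^*)$.

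Let $\mathcal R=(\ell_1^{-2}-\Delta)^{-1}$ on $\R^d$. The $L^m$-theory of Bessel potentials \cite[Ch.~V]{St}, Morrey's inequality, and scaling give, for $1<m<\infty$,
\begin{equation}\label{res}
\begin{gathered}
\ell_1^{-2}\|\mathcal R\varphi\|_{L^m}+\ell_1^{-1}\|\nabla\mathcal R\varphi\|_{L^m}+\|\nabla^2\mathcal R\varphi\|_{L^m}\le C_m\|\varphi\|_{L^m},\\
\|\mathcal R\varphi\|_{W^{1,\infty}}\le C\ell_1^{1-d/q}\|\varphi\|_{L^q}.
\end{gathered}
\end{equation}
Put $U=G^{-\top}B^{\ell_2}$, extended by zero outside $\Omega$, and $Z=(\nabla^2\mathcal R)^*U$. By \eqref{Bdiff}, \eqref{acc}, and \eqref{res}, there is $Y$ with $\|Y\|_{L^{q'}(I\times\R^d)}\le C\omega$ such that
\begin{equation}\label{YZ}
\int_I\langle\varrho\ddot y,\mathcal R\varphi\rangle\dd t=\int_{I\times\R^d}(Y-Z)\cdot\varphi\dd x\dd t\qquad\text{for all }\varphi\in L^q(I\times\R^d).
\end{equation}
It remains to estimate $Z$.

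\emph{Step 2: Averaging in time.} Divide $I$ into intervals $I_j=[t_{j-1},t_j]$ of equal length $h$. Let $\mathbb A$ replace a function by its time average on each $I_j$. Write
\[
Z=\mathbb AY-\mathbb A(Y-Z)+(\nabla^2\mathcal R)^*(U-\mathbb AU).
\]
If $\varphi_j$ is the average of $\varphi$ on $I_j$, then \eqref{YZ} gives
\[
\int\mathbb A(Y-Z)\cdot\varphi=\sum_j\int_\Omega\varrho\big(\dot y(t_j)-\dot y(t_{j-1})\big)\cdot\mathcal R\varphi_j\dd x\le C\frac{\ell_1^2}h\|\varphi\|_{L^2(I\times\R^d)}.
\]
So $\|\mathbb A(Y-Z)\|_{L^2}\le C\ell_1^2/h$. For $t,t'\in I_j$ we split
\[
U(t)-U(t')=\big(G^{-\top}(t)-G^{-\top}(t')\big)B^{\ell_2}(t)+G^{-\top}(t')\big(B^{\ell_2}(t)-B^{\ell_2}(t')\big).
\]
The first term is $O(h^\delta)$ in $L^{q'}$ by \eqref{hold}. For the second, define
\[
b=\frac12-\frac1q,\qquad\frac1{m_1}=\frac1q+\frac bq,\qquad\frac1{m_2}=\frac1{q'}+\frac bq,\qquad d_j=\int_{I_j}\|\dot\PP\|_{L^2}\dd t.
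\]
Then $2<m_1<q$ and $1<m_2<2$. By \eqref{T}, the difference $\nabla\PP_{\ell_2}(t)-\nabla\PP_{\ell_2}(t')$ is at most $Cd_j/\ell_2$ in $L^2$, and it is bounded in $L^q$. H\"older's inequality and interpolation give
\[
\|B^{\ell_2}(t)-B^{\ell_2}(t')\|_{L^{m_2}}\le C\|\nabla\PP_{\ell_2}(t)-\nabla\PP_{\ell_2}(t')\|_{L^{m_1}}\le C(d_j/\ell_2)^{1/q}.
\]
Moreover $\sum_jhd_j^2\le h^2\|\dot\PP\|^2_{L^2(Q)}\le Ch^2$. Altogether, for each such $h$ we can write $Z=Z_1+Z_2+Z_3$ with
\begin{equation}\label{split}
\|Z_1\|_{L^{q'}}\le C(\omega+h^\delta),\qquad\|Z_2\|_{L^2}\le C\frac{\ell_1^2}h,\qquad\|Z_3\|_{L^{m_2}}\le C\Big(\frac h{\ell_2}\Big)^{1/q},
\end{equation}
all norms being taken over $I\times\R^d$.

\emph{Step 3: Choice of the time scale.} Fix an open ball $\mathbb B\supset\bar\Omega$ and a set $E\subset I\times\mathbb B$ of positive measure. By \eqref{split} and H\"older's inequality,
\[
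\int_E|Z|\le C|E|^{1/q}\Big(\omega+h^\delta+\frac{|E|^b\ell_1^2}h+\Big(\frac h{|E|^b\ell_2}\Big)^{1/q}\Big).
\]
We let $h$ depend on $E$. Put $h_0=|E|^b\ell_1\sqrt{\ell_2}$ and $h=T/\lceil T/h_0\rceil$. Since $h_0\le C$, we have $h_0/C\le h\le h_0$. Each of the last three terms is then at most $C\ell^{s_0}$. Thus
\[
\int_E|Z|\le C\omega|E|^{1/q}\qquad\text{for all }E\subset I\times\mathbb B.
\]
On the other hand, \eqref{T} gives $|U|\le C\ell_2^{-d}$, so $\|Z\|_{L^2}\le C\ell_2^{-d}$. The decreasing rearrangement of $|Z|$ on $I\times\mathbb B$ therefore satisfies
\[
Z^*(\tau)\le C\min\{\omega\tau^{-1/q'},\ \ell_2^{-d}\tau^{-1/2}\}.
\]
Use the second bound for $\tau<\ell_2^{(d+1)/b}$ and the first otherwise. Since $1-q'/2=bq'$, we obtain
\begin{equation}\label{Z}
\|Z\|_{L^{q'}(I\times\mathbb B)}\le C\ell_2+C\omega|\log\ell_2|^{1/q'}\le C\omega|\log\ell|.
\end{equation}

\emph{Step 4: Conclusion.} Extend $w$ to a function $\hat w$ supported in $I\times\mathbb B$, by an operator bounded on both $W^{1,q}$ and $W^{2,q}$ \cite[Ch.~VI]{St}. Then
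\[
\hat w=\mathcal R(-\Delta\hat w)+\ell_1^{-2}\mathcal R\hat w.
\]
For the first term use \eqref{YZ} and \eqref{Z} with $\varphi=-\Delta\hat w$. For the second, \eqref{res} gives $\|\ell_1^{-2}\mathcal R\hat w\|_{W^{2,q}}\le C\ell_1^{-1}\|w\|_{W^{1,q}}$, and $\ddot y$ is bounded in $L^2(I;(W^{2,q})^*)$. This proves \eqref{two}.
\end{proof}

\begin{proposition}[Regularity independent of $\eps$]\label{p:reg}
With $s=s_0/2$, we have $X(\ell)\le C\ell^s$ for all $0<\ell\le\ell_0$.
\end{proposition}

\begin{proof}
Let $\Lambda=\sup_{0<\ell\le\ell_0}\ell^{-s}X(\ell)$. We first check that $\Lambda$ is finite; this is the only place where $\eps>0$ is used. Integrate by parts in time in \eqref{one}. Since $\|\dot w\|_{L^2(Q)}\le C\ell\|\nabla\dot y\|_{L^2(Q)}$, we get $X(\ell)\le C\ell/\sqrt\eps+C\ell^\delta$. Hence $\Lambda<\infty$.

Now insert \eqref{two} and \eqref{west} into \eqref{one}. Using $X\le C$, we obtain
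\[
X(\ell)\le C|\log\ell|\,X(\ell_2)^{1/2}X(\ell)^{1/p}+C\ell^s.
\]
By Young's inequality and the definition of $\Lambda$,
\[
X(\ell)\le C|\log\ell|^{p'}X(\ell_2)^{p'/2}+C\ell^s\le C\Lambda^{p'/2}|\log\ell|^{p'}\ell^{\,s\frac{2p-1}{2p-2}}+C\ell^s.
\]
The exponent $s(2p-1)/(2p-2)$ exceeds $s$, which absorbs the logarithm. Therefore $\Lambda\le C\Lambda^{p'/2}+C$. Since $p>2$, we have $p'/2<1$, and so $\Lambda\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm}}]
Let $\eps_n\to0$ and take the corresponding solutions from Proposition~\ref{p:conv}. We follow the five steps of its proof. Step 1 is unchanged, as the heat sources $r_n\dd x\dd t+\fd_n$ have bounded mass.

Step 2 now runs in the opposite direction. For fixed $\ell$, the uniform convergence of $G_n$ and $\PP_n$ implies that $\nabla T_\ell G_n$ and $\nabla T_\ell\PP_n$ converge uniformly. By Proposition~\ref{p:reg},
\begin{equation}\label{final}
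\|\nabla(G_n-T_\ell G_n)\|_{L^p(Q)}^p+\|\nabla(\PP_n-T_\ell\PP_n)\|_{L^q(Q)}^q\le C\ell^s.
\end{equation}
Hence $\nabla G_n$ and $\nabla\PP_n$ are Cauchy sequences in $L^p(Q)$ and $L^q(Q)$. Identity \eqref{equi} holds as before, now with $y^n=y$ and $G^n=G$. Its left-hand side tends to zero, so $\dot y_n\to\dot y$ in $L^2(Q)$.

Step 3 applies because $\eps_n\nabla\dot y_n\to0$ in $L^2(Q)$. Step 4 applies with $\Phi$ in place of $\Phi_n$. Here $\eta_n\cdot\dot z_n=\fD+\fD^*$ holds exactly, and \eqref{sub} holds for each $n$ by the chain rule. In Step 5, the lower bound on the heat source comes from \eqref{gap} for the $\eps_n$-solutions. We obtain a weak solution satisfying (c).

Property (a) follows from \eqref{est} and \eqref{hold}. The inclusion $\mathsf p\in\partial\Phi(z)$ with $\mathsf p\in L^2(Q)$ gives $\Delta\alpha,\Delta\phi\in L^2(Q)$. Estimate \eqref{final} passes to the limit, and \eqref{T} gives
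\[
\|\nabla G_\ell\|_{L^p(I;W^{1,p})}+\|\nabla\PP_\ell\|_{L^q(I;W^{1,q})}\le C/\ell.
\]
Real interpolation then yields (b) for every $s_*<s/(s+p)$.

Finally, consider a weak solution with $\dot G\in L^2(I;W^{1,p})$ and $\dot\PP\in L^2(I;W^{1,q})$. Then $\dot y\in L^2(I;W^{2,q})$, so $(\dot y,\dot G)$ is admissible in \eqref{vp}. Together with \eqref{sub}, this test gives \eqref{mech}. Now test \eqref{wheat} by functions of $t$ alone and compare with \eqref{total}. It follows that $\fd([0,t]\times\bar\Omega)=0$ for a.e.\ $t$.
\end{proof}

\section{Conclusion}\label{s:concl}
With a gradient of the elastic strain, plastic flow damps short waves strongly enough to replace a viscous stress. This gives global solutions of the rock model of \cite{RS} for all $p\ge q>d$, with large elastic strains, exact transport laws, and no constraint on the plastic strain at the boundary.

The statement one would most like to have is Theorem~\ref{thm} with $\fd=0$. It would give the heat equation without an additional source and the pointwise flow rule for every convex $\fR$. We have neither proved nor disproved it. The usual proof of \eqref{mech} by time differences needs about half a time derivative of $\dot y$ in $L^2(Q)$, whereas Proposition~\ref{p:reg} gives only a small exponent.

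Three other cases are not covered. The first is the range $d<p<q$. The second is the hardening-free model with $\kappa_1=0$, which is treated with additional viscosities in \cite{DRS}. The third is a gradient of $\sigma(\phi)G$ instead of $G$ when $\sigma$ is not constant, which couples the porosity to the momentum equation at the highest order.

\end{document}
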